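\documentclass[oneside,english]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{\mathbb{Z}^d}

\title{Direct topological factorization and frozen points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symbolic dynamics; direct factors; homoclinic points; proper colorings; Dyck shifts}
\subjclass[2020]{37B10, 37B51, 37B05}

\begin{document}

\begin{abstract}
Meyerovitch proved that the $3$-colored chessboard is direct prime in every dimension, that
the $N$-Dyck shift is direct prime for prime $N$, and that a direct factor of a
multidimensional full shift has the periodic point counts of a full shift. We give short
elementary proofs of all three theorems. The proof for Dyck shifts covers every $N \ge 2$,
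and so also yields Kopra's extension. The multidimensional chessboard and the Dyck shifts
are handled in the same way: one of the two factors has a fixed point that cannot be modified
on a finite set, although its finite modifications are dense. No cohomology, entropy or
canonical covers are used.
\end{abstract}

\maketitle

\section{Introduction}

This note is about showing that a symbolic dynamical system does not split as a product.
The problem was taken up by Lind \cite{lind} for one-dimensional shifts of finite type, and
by Meyerovitch \cite{mey} for multidimensional and non-sofic subshifts.

A \emph{$\ZD$-flow} is a nonempty compact Hausdorff space on which $\ZD$ acts by
homeomorphisms. We denote every action by $\sigma$, and write $\cong$ for topological
conjugacy. If $X \cong Y \times Z$, with the diagonal action on the product, then $Y$ and $Z$
are \emph{direct factors} of $X$. The flow $X$ is \emph{direct prime} if in each such
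factorization $Y$ or $Z$ is a single point.

There are three main results in \cite{mey}. The first determines the periodic point counts
of the direct factors of a $\ZD$-full shift. It is deduced from Lind's one-dimensional
result by induction on $d$. The second says that the $3$-colored chessboard is direct prime.
Its proof starts from Schmidt's theorem on the fundamental cocycle of the planar chessboard
\cite{schmidt98}, classifies the locally constant cocycles in all dimensions $d \ge 2$, and
studies how automorphisms act on them. The third says that the $N$-Dyck shift is direct prime
when $N$ is prime, and rests on Krieger's description of the measures of maximal entropy
\cite{krieger}. Kopra \cite{kopra} later proved this for all $N \ge 2$, using a general
criterion on Fischer graphs of half-synchronized shifts. That criterion depends on Nasu's
decomposition of conjugacies into bipartite codes and on a lifting theorem of D.~Fiebig and
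U.-R.~Fiebig. We know of no later proof for the chessboard.

We prove the three results at full strength, the last one in Kopra's generality. From
symbolic dynamics we assume only the Curtis--Hedlund--Lyndon theorem and two textbook facts
about $\ZZ$-shifts of finite type, all stated below.

The sections are arranged as follows.

Section \ref{sec:frozen} fixes notation and explains how a frozen point forces a direct
factor to be trivial.

Section \ref{sec:full} treats full shifts (Theorem \ref{thm:full}). The ideas here are those
of \cite{lind} and \cite{mey}, and the gain is modest: a suitable basis of $\ZD$ replaces the
induction on the dimension.

The main simplifications are in the last two sections. In Section \ref{sec:chess} we treat
the chessboard (Theorem \ref{thm:chess}). For $d \ge 2$ the argument looks at just twelve
periodic colorings. In Section \ref{sec:dyck} we treat the Dyck shifts
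(Theorem \ref{thm:dyck}), using their fixed points and a count of brackets.

\section{On direct factors and frozen points}
\label{sec:frozen}

For a finite set $A$, the \emph{full shift} $A^{\ZD}$ carries the action
$(\sigma^n x)_m = x_{n+m}$. A \emph{subshift} is a nonempty closed invariant subset of a full
shift. A product of two subshifts is a subshift over the product alphabet. By the
Curtis--Hedlund--Lyndon theorem, every continuous equivariant map $\Phi$ between subshifts has
a \emph{radius}: a number $r$ such that $\Phi(x)_n$ depends only on the restriction of $x$ to
$n+[-r,r]^d$.

The following fact is known \cite[Section 6]{lind}, \cite[Section 3]{mey}. We include a direct
proof.

\begin{prop}\label{prop:subshift}
If $X$ is a subshift and $X \cong Y \times Z$, then $Y$ and $Z$ are conjugate to subshifts.
\end{prop}

\begin{proof}
Let $\Phi : Y \times Z \to X$ be a conjugacy. For $y \in Y$, let $f(y)$ be the function
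$z \mapsto \Phi(y,z)_0$. Since $Z$ is compact, $f$ is locally constant, and since $Y$ is
compact, $f$ takes finitely many values. So $y \mapsto (f(\sigma^n y))_{n \in \ZD}$ is a
continuous equivariant map into a full shift. It is injective, because $\Phi$ is injective
and $\Phi(y,z)_n = f(\sigma^n y)(\sigma^n z)$. The same applies to $Z$.
\end{proof}

From now on we take $Y$ and $Z$ to be subshifts, and write $(y,z)$ for the point $\Phi(y,z)$
of $X$. For a subgroup $L \le \ZD$, let $X^{(L)}$ be the set of points of $X$ fixed by $L$.
Then
\begin{equation}\label{eq:fixed}
X^{(L)} = Y^{(L)} \times Z^{(L)} .
\end{equation}
A \emph{fixed point} is a point fixed by all of $\ZD$, and a \emph{periodic point} is a point
fixed by a subgroup of finite index.

Two points of a subshift are \emph{homoclinic}, written $x \sim x'$, if they differ at only
finitely many sites. A point is \emph{frozen} if no other point of the subshift is homoclinic
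to it. Both $\Phi$ and $\Phi^{-1}$ have a radius, so in $X$ we have
\begin{equation}\label{eq:homoclinic}
(y,z) \sim (y',z') \quad\Longleftrightarrow\quad y \sim y' \text{ and } z \sim z' .
\end{equation}

\begin{lem}\label{lem:trivial}
Let $X \cong Y \times Z$ be a subshift and let $o \in Z$. Either of the following conditions
implies $Z = \{o\}$.
\begin{enumerate}
\item[(a)] The point $o$ is frozen, and the homoclinic class of some point $(y,o)$ is dense
in $X$.
\item[(b)] The point $o$ is the only periodic point of $Z$, and periodic points are dense
in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:homoclinic} in case (a), and by \eqref{eq:fixed} in case (b), the dense set in
question lies in the closed set $Y \times \{o\}$.
\end{proof}

\section{Direct factorizations for full shifts}
\label{sec:full}

A subshift is of \emph{finite type} (an \emph{SFT}) if it is defined by forbidding finitely
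many patterns. For a $\ZZ$-subshift $X$ put $p_k(X) = |X^{(k\ZZ)}|$. We use two standard
facts \cite[Chapter 2]{lm}.
\begin{enumerate}
\item A $\ZZ$-subshift $X$ is an SFT if and only if there is an $M$ with the following
splicing property: if $x,x' \in X$ agree on $[0,M]$, then
$\cdots x_{-2}x_{-1}x'_0x'_1 \cdots$ belongs to $X$. Being an SFT is invariant under
conjugacy.
\item For each $\ZZ$-SFT $X$ there is a square matrix $B$ with $p_k(X) = \operatorname{tr} B^k$
for all $k \ge 1$.
\end{enumerate}
Thus $p_k(X) = \lambda_1^k + \dots + \lambda_\rho^k$ for all $k \ge 1$, with nonzero complex
numbers $\lambda_i$. The number $\rho = \rho(X)$ of terms in such an expression depends only on
$X$, because the rational function
\[
\sum_{k \ge 1} p_k(X)\,t^k = \sum_{i=1}^{\rho} \frac{\lambda_i t}{1-\lambda_i t}
\]
tends to $-\rho$ as $t \to \infty$. The next lemma is the part of Lind's zeta function
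argument \cite[Sections 6 and 7]{lind} that we need.

\begin{lem}\label{lem:rho}
If $X \cong Y \times Z$ is a $\ZZ$-SFT, then $Y$ and $Z$ are SFTs and
$\rho(X) = \rho(Y)\rho(Z)$. If $\rho(Y) = 1$, then $p_k(Y) = p_1(Y)^k$ for all $k \ge 1$.
\end{lem}

\begin{proof}
The subshift $Y \times Z$ has the splicing property. Applying it to pairs $(y,z)$ and $(y',z)$
shows that $Y$ has it too, and likewise for $Z$. Expanding the product in
$p_k(X) = p_k(Y)p_k(Z)$ gives a sum of $\rho(Y)\rho(Z)$ nonzero $k$-th powers. If
$\rho(Y)=1$, then $p_k(Y) = \lambda_1^k$, and $k=1$ gives $\lambda_1 = p_1(Y)$.
\end{proof}

Write $[n] = \{1,\dots,n\}$. Two $\ZD$-flows $X$ and $X'$ are \emph{periodically equivalent}
if $|X^{(L)}| = |X'^{(L)}|$ for every subgroup $L$ of finite index.

\begin{thm}[{Meyerovitch \cite[Section 3]{mey}}]\label{thm:full}
Let $d \ge 1$, let $Y$ be a direct factor of $[n]^{\ZD}$, and let $m$ be the number of fixed
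points of $Y$. Then $Y$ is periodically equivalent to $[m]^{\ZD}$. Consequently, if
$[n]^{\ZD} \cong Y_1 \times \dots \times Y_\ell$, then each $Y_i$ is periodically equivalent
to a full shift $[m_i]^{\ZD}$, and $n = m_1 \cdots m_\ell$.
\end{thm}

\begin{proof}
Write $X = [n]^{\ZD} \cong Y \times Z$, and let $L \le \ZD$ have finite index. By the
elementary divisor theorem there is a basis $v_1,\dots,v_d$ of $\ZD$ such that $L$ is
generated by positive multiples of the $v_i$. For arbitrary positive integers
$k_1,\dots,k_d$, let $P(k_1,\dots,k_d)$ be the number of points of $Y$ fixed by
$\langle k_1v_1,\dots,k_dv_d \rangle$.

Fix $i$, and let $K = \langle k_jv_j : j \ne i \rangle$. Under $\sigma^{v_i}$ the space
$X^{(K)}$ is a $\ZZ$-full shift, whose symbols are the patterns on the finite set
$\{\sum_{j \ne i} t_jv_j : 0 \le t_j < k_j\}$. In particular $\rho(X^{(K)}) = 1$. By
\eqref{eq:fixed}, $Y^{(K)}$ is a direct factor of it, so Lemma \ref{lem:rho} gives
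$\rho(Y^{(K)}) = 1$ and
\[
P(k_1,\dots,k_i,\dots,k_d) = P(k_1,\dots,1,\dots,k_d)^{k_i} .
\]
Using this once for each $i$, we get $P(k_1,\dots,k_d) = m^{k_1 \cdots k_d}$. Hence
$|Y^{(L)}| = m^{[\ZD:L]}$. The equality $n = m_1 \cdots m_\ell$ follows by counting fixed
points.
\end{proof}

\begin{cor}
For $d \ge 1$ and $n \ge 2$, the full shift $[n]^{\ZD}$ is direct prime exactly when $n$ is
prime.
\end{cor}

\begin{proof}
If $n = ab$, then $[n]^{\ZD} \cong [a]^{\ZD} \times [b]^{\ZD}$. If $n$ is prime and
$[n]^{\ZD} \cong Y \times Z$, then one of the factors has just one fixed point. By
Theorem \ref{thm:full} it has no other periodic point, and Lemma \ref{lem:trivial}(b) applies.
\end{proof}

\section{Direct-primeness for the chessboard}
\label{sec:chess}

Sites $n,m \in \ZD$ are \emph{adjacent} if $\|n-m\|_1 = 1$. The \emph{$3$-colored chessboard}
is the subshift
\[
C_3^d = \{ x \in (\ZZ/3\ZZ)^{\ZD} : x_n \ne x_m \text{ for all adjacent } n,m \} .
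\]
Each permutation of the three colors induces an automorphism of $C_3^d$.

\begin{thm}[{Meyerovitch \cite[Section 4]{mey}}]\label{thm:chess}
The subshift $C_3^d$ is direct prime for every $d \ge 1$.
\end{thm}

Put $s(n) = n_1 + \dots + n_d$, and for $p = 2,3$ let $L_p = s^{-1}(p\ZZ)$. A configuration is
fixed by $L_p$ when it is a function of $s(n) \bmod p$, and it then belongs to $C_3^d$ exactly
when this function $\ZZ/p\ZZ \to \ZZ/3\ZZ$ is injective. So $L_2$ fixes six colorings, which
we call \emph{flat}, and $L_3$ fixes six colorings, which we call \emph{steep}. Up to a
permutation of the colors, a flat coloring is the parity $\varepsilon(n) \in \{0,1\}$ of
$s(n)$, and a steep coloring is $s(n) \bmod 3$.

We need one property of each kind of coloring, and both properties are known. The first,
along with the extremal argument that proves it, can be found in
\cite[Proposition 2.1]{abcms}.

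\begin{lem}\label{lem:steep}
If $d \ge 2$, every steep coloring is frozen.
\end{lem}

\begin{proof}
We may take $x_n = s(n) \bmod 3$. Suppose $x' \sim x$ and $x' \ne x$. Among the sites where
they differ, choose $n$ with $n_1 - n_2$ maximal. Then $x'$ agrees with $x$ at $n+e_1$ and at
$n-e_2$, where the colors are $x_n+1$ and $x_n-1$. This forces $x'_n = x_n$, a contradiction.
\end{proof}

The second comes from truncating the classical height function
\cite[Section 4.3]{schmidt95}. Extensions with a flat boundary also appear in \cite{cm} and
\cite{mey}.

\begin{lem}\label{lem:flat}
The homoclinic class of every flat coloring is dense in $C_3^d$.
\end{lem}

\begin{proof}
It is enough to consider $\varepsilon$. Call $h : \ZD \to \ZZ$ a \emph{height function} if
$h \equiv \varepsilon \pmod 2$ and $|h(n)-h(m)| \le 1$ for adjacent $n,m$. These differences
are then $\pm 1$, so $h \bmod 3$ belongs to $C_3^d$. The maximum and the minimum of two height
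functions are height functions.

Let $x \in C_3^d$. Label each directed edge $(n,m)$ with the number $\pm 1$ that is congruent
to $x_m - x_n$ modulo $3$. The sum of the labels around a unit square is a multiple of $3$ in
$\{0,\pm2,\pm4\}$, so it is zero. The labels are therefore the increments of a function
$h : \ZD \to \ZZ$. Taking $h(0)$ even and congruent to $x_0$ modulo $3$ makes $h$ a height
function with $h \bmod 3 = x$. For $R \ge 1$ define height functions
\begin{gather*}
f_R(n) = \min\{\varepsilon(n),\, \|n\|_1 - 2R\}, \qquad
g_R(n) = \max\{\varepsilon(n),\, 2R - \|n\|_1\}, \\
h_R = \max\{f_R, \min\{h,g_R\}\} .
\end{gather*}
Where $\|n\|_1 \ge 2R$ we have $f_R = g_R = \varepsilon$, and so $h_R = \varepsilon$. At any
given site, $f_R \le h \le g_R$ for all large $R$, and so $h_R = h$. Thus the colorings
$h_R \bmod 3$ are homoclinic to $\varepsilon$ and converge to $x$.
\end{proof}

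\begin{proof}[Proof of Theorem \ref{thm:chess}]
Let $C_3^d \cong Y \times Z$, and suppose first that $d \ge 2$. By \eqref{eq:fixed},
$|Y^{(L_2)}| \cdot |Z^{(L_2)}| = 6$, so we may assume that $|Z^{(L_2)}|$ is odd. The group
$\ZD/L_2$ has order two and acts on this set. Hence $Z$ has a fixed point $o$.

Choose $y \in Y^{(L_2)}$ and $y' \in Y^{(L_3)}$; these sets are nonempty by \eqref{eq:fixed}.
Then $(y,o)$ is flat and $(y',o)$ is steep. By Lemma \ref{lem:steep}, $(y',o)$ is frozen, so
$o$ is frozen by \eqref{eq:homoclinic}. By Lemma \ref{lem:flat}, $(y,o)$ has a dense
homoclinic class. Lemma \ref{lem:trivial}(a) gives $Z = \{o\}$.

Now let $d = 1$. The adjacency matrix of a triangle has eigenvalues $2,-1,-1$, so
$\rho(C_3^1) = 3$. By Lemma \ref{lem:rho} we may assume that $\rho(Z) = 1$, and then
$p_k(Z) = m^k$ with $m = p_1(Z)$. As $m^2$ divides $p_2(C_3^1) = 6$, we have $m = 1$. Periodic
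points are dense in $C_3^1$: append to any properly colored word a color different from its
first and last, and repeat the result periodically. Lemma \ref{lem:trivial}(b) finishes the
proof.
\end{proof}

\begin{remark}
Three of the steep colorings already play a role in \cite{mey}, as the points of maximal
slope. There, cohomology is needed to show that the slope depends on only one of the two
factors. Being frozen is a property that passes to both coordinates for free.
\end{remark}

\section{Direct-primeness for all Dyck shifts}
\label{sec:dyck}

Fix $N \ge 2$. The alphabet consists of \emph{left brackets} $\alpha_1,\dots,\alpha_N$ and
\emph{right brackets} $\beta_1,\dots,\beta_N$. To \emph{reduce} a word, delete subwords of the
form $\alpha_i\beta_i$ until none remains. Two such subwords cannot overlap, so the result does
not depend on the order of the deletions. A word is \emph{legal} if it reduces to a string of
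right brackets followed by a string of left brackets, either of which may be empty.
Equivalently, it is nonzero in the monoid with relations $\alpha_i\beta_i = 1$ and
$\alpha_i\beta_j = 0$ for $i \ne j$. Subwords of legal words are legal. Krieger's
\emph{$N$-Dyck shift} $D_N$ \cite{krieger} is the set of bi-infinite sequences whose finite
subwords are all legal.

\begin{thm}[{\cite[Section 5]{mey} for prime $N$; \cite[Theorem 5.1]{kopra}}]\label{thm:dyck}
The subshift $D_N$ is direct prime for every $N \ge 2$.
\end{thm}

The fixed points of $D_N$ are the constant sequences
$a_i = \cdots\alpha_i\alpha_i\cdots$ and $b_i = \cdots\beta_i\beta_i\cdots$. Let $p$ and $q$ be
fixed points of a $\ZZ$-subshift. A point $x$ \emph{joins $p$ to $q$} if $x_{-n} = p_0$ and
$x_n = q_0$ for all large $n$. We write $p \to q$ if some point of the subshift does so. A
continuous equivariant map has a radius, so it sends a point joining $p$ to $q$ to a point
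joining their images. In particular, for fixed points of a subshift $X \cong Y \times Z$,
\begin{equation}\label{eq:arrow}
(y,z) \to (y',z') \quad\Longleftrightarrow\quad y \to y' \text{ and } z \to z' .
\end{equation}

\begin{lem}\label{lem:dense}
The homoclinic class of $a_1$ is dense in $D_N$.
\end{lem}

\begin{proof}
Let $w$ be a legal word, reducing to $\beta_{j_1} \cdots \beta_{j_t}$ followed by left
brackets. Then $w' = \alpha_{j_t} \cdots \alpha_{j_1} w$ reduces to left brackets only. So
$\cdots\alpha_1\alpha_1 w' \alpha_1\alpha_1\cdots$ belongs to $D_N$, wherever $w$ is
positioned.
\end{proof}

\begin{lem}\label{lem:balance}
Suppose that $x \in D_N$ joins $a_i$ to $b_j$. Then $i = j$, and for each $k \ne i$ the symbols
$\alpha_k$ and $\beta_k$ occur in $x$ the same finite number of times.
\end{lem}

\begin{proof}
Write $x = \cdots\alpha_i\alpha_i\, u\, \beta_j\beta_j\cdots$ with $u$ a finite word. Choose
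$t \ge 0$ so that $w = \alpha_i^{|u|}\, u\, \beta_j^t$ has equally many left and right brackets.
No prefix of $w$ has more right brackets than left ones. Both properties survive deletions, so
the legal word $w$ reduces to the empty word. Hence $\alpha_k$ and $\beta_k$ occur equally often
in $w$, for every $k$. The subword $\alpha_i w \beta_j$ of $x$ reduces in the same way to
$\alpha_i\beta_j$, so $i = j$. Only $\alpha_i$ and $\beta_i$ occur outside $w$.
\end{proof}

\begin{lem}\label{lem:onefixed}
If $D_N \cong Y \times Z$, then $Y$ or $Z$ has exactly one fixed point.
\end{lem}

\begin{proof}
For fixed points $p,q$ of $D_N$ we have
\begin{equation}\label{eq:nonarrow}
p \not\to q \quad\Longleftrightarrow\quad p = a_i \text{ and } q = b_j \text{ for some } i \ne j .
\end{equation}
Indeed, Lemma \ref{lem:balance} excludes these pairs, and for any other pair the left half of
$p$ followed by the right half of $q$ is a point of $D_N$.

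If there were fixed points $y \not\to y'$ in $Y$ and $z \not\to z'$ in $Z$, then
\eqref{eq:arrow} would give
\[
(y,z) \not\to (y',z) \not\to (y',z') .
\]
By \eqref{eq:nonarrow} the middle point would be both some $b_j$ and some $a_i$, which is absurd.
So we may assume that $z \to z'$ for all fixed points $z,z'$ of $Z$. Then whether $p \to q$
holds in $D_N$ depends only on the $Y$-coordinates of $p$ and $q$.

On the other hand, since $N \ge 2$, \eqref{eq:nonarrow} shows that a fixed point $p$ is
determined by the two sets $\{q : p \not\to q\}$ and $\{q : q \not\to p\}$. So fixed points of
$D_N$ with the same $Y$-coordinate are equal. By \eqref{eq:fixed}, $Z$ has exactly one fixed
point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyck}]
Let $D_N \cong Y \times Z$. By Lemma \ref{lem:onefixed} we may assume that $Z$ has a single fixed
point $o$. All the $a_i$ and $b_i$ then lie in $Y \times \{o\}$, and so are left unchanged by the
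continuous equivariant map
\[
\pi : D_N \to D_N, \qquad \pi(y,z) = (y,o) .
\]
By Lemmas \ref{lem:trivial}(a) and \ref{lem:dense}, it suffices to show that $o$ is frozen.

Let $z \sim o$. The conjugacy $Y \times Z \to D_N$ has a radius, so there is a finite interval
$I$ such that, for \emph{every} $y \in Y$, the points $(y,z)$ and $(y,o)$ of $D_N$ agree outside
$I$. Consider the points
\[
x^{k} = \cdots \alpha_2\alpha_2\; \alpha_1^{2k+1}\, \beta_1^{2k+1}\; \beta_2\beta_2 \cdots
\;\in\; D_N ,
\]
where the run of $\alpha_1$'s occupies $[-k,k]$. They converge to $a_1$, so the points $\pi(x^k)$
converge to $\pi(a_1) = a_1$. Fix $k$ so large that $x' = \pi(x^k)$ has the symbol $\alpha_1$ at
every site of $I$. Write $x' = (y,o)$, and put $x'' = (y,z)$.

Since $x^k$ joins $a_2$ to $b_2$, so does $x'$. So does $x''$, which agrees with $x'$ outside
$I$. By Lemma \ref{lem:balance}, the number of $\alpha_1$'s minus the number of $\beta_1$'s is
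zero in both $x'$ and $x''$. The contribution of $I$ to this difference is therefore the same
for the two points. For $x'$ it equals $|I|$, so $x''$ must also have $\alpha_1$ at every site
of $I$. Thus $x'' = x'$, and $z = o$.
\end{proof}

\begin{remark}
Kopra's proof also holds the $Y$-coordinate fixed and perturbs the $Z$-coordinate. There the
obstruction comes from geodesics in the Fischer graph, while here it comes from
Lemma \ref{lem:balance}. The relation \eqref{eq:nonarrow} can be seen as a rudimentary form of
the multipliers of periodic points studied by Hamachi, Inoue and Krieger \cite{hik}. The last
remark of \cite{mey} proposes applying multipliers to direct factorizations.
\end{remark}

\end{document}
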